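\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\boldsymbol{\varepsilon}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\divo}{\operatorname{div}}

\title{A short existence proof for unsteady problems\\ in variable exponent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
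\maketitle

\begin{abstract}
We give a short, self-contained proof of Kaltenbach's existence theorem for bounded, Bochner coercive operators satisfying the Bochner condition (M) on variable exponent spaces with a symmetric gradient structure. A single identity for a spatial smoothing operator yields the a priori estimate for the approximate solutions, the energy equality for their limit, and its continuity in time. Neither a Galerkin scheme nor a general formula of integration by parts is needed. The proof also covers exponents that are merely measurable in time.

\medskip
\noindent\textbf{Keywords} Variable exponent spaces $\cdot$ Symmetric gradient $\cdot$ Condition (M) $\cdot$ Energy equality $\cdot$ Existence of weak solutions

\noindent\textbf{Mathematics Subject Classification} 35K55, 46E35, 47H05
\end{abstract}

\section{Introduction}

Fix a bounded Lipschitz domain $\Omega\subseteq\R^d$, $d\ge2$, and a finite time $T>0$, and write $I:=(0,T)$ and $Q_T:=I\times\Omega$. The problems we have in mind are of the form
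\begin{equation}\label{eq:model}
\begin{aligned}
\partial_tu-\divo S(\cdot,\cdot,\eps(u))+b(\cdot,\cdot,u)&=f-\divo F&&\text{ in }Q_T,\\
u&=0&&\text{ on }I\times\partial\Omega,\\
u(0)&=u_0&&\text{ in }\Omega,
\end{aligned}
\end{equation}
where $\eps(u):=\frac12(\nabla u+\nabla u^\top)$, the tensor $S$ is monotone and grows like $|\eps(u)|^{p(t,x)-1}$, and $b$ is of lower order. The energy space $\cX$ of \eqref{eq:model} consists of fields $u\in L^{q(\cdot,\cdot)}$ with $\eps(u)\in L^{p(\cdot,\cdot)}$ and zero boundary values. Those with a time derivative in $\cX^*$ form the space $\cW$. We put $Y:=L^2(\Omega)^d$, $\cY^\infty:=L^\infty(I,Y)$ and $\cY^0:=C^0(\overline I,Y)$. Extending \cite{KR19,K19}, Kaltenbach proved the following theorem \cite[Theorem~8.1]{K20}.\footnote{The definitions are given in Sections~\ref{sec:2}, \ref{sec:3} and~\ref{sec:5}.}

\begin{thm}\label{thm:K}
Suppose that $q,p$ are $\log$-H\"older continuous on $Q_T$, that $q^-,p^->1$, and that $X^{q^-,p^-}_{\eps}(\Omega)\hookrightarrow Y$. Let $u^*\in\cX^*$ and $u_0\in Y$. If $\cA:\cX\cap\cY^\infty\to\cX^*$ is bounded, satisfies the Bochner condition (M), and is Bochner coercive with respect to $u^*$ and $u_0$, then some $u\in\cW\cap\cY^0$ solves
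\[
\frac{du}{dt}+\cA u=u^*\quad\text{in }\cX^*,\qquad u(0)=u_0\quad\text{in }Y.
\]
\end{thm}

The proof in \cite{K20} is a Galerkin argument resting on two other papers. First, $\cA$ need not be local in time, so the Galerkin systems are not ordinary differential equations. They are solved by the existence theorem of \cite{K19}, which is based on a fixed point argument. Second, the passage to the limit uses the embedding $\cW\hookrightarrow\cY^0$ and the formula of integration by parts in $\cW$. This is where the main difficulty lies. For the full gradient, the formula is due to Diening, N\"agele and R\r{u}\v{z}i\v{c}ka \cite{DNR12}. For the symmetric gradient, Kaltenbach and R\r{u}\v{z}i\v{c}ka \cite{KR20} obtain it from a pointwise Poincar\'e inequality near the boundary, smoothing operators for $\cX$ and $\cX^*$, and density theorems. Our comparison is with this chain of arguments. For the further development of the theory, up to the $p(\cdot,\cdot)$-Navier--Stokes equations, see the monograph \cite{K23}.

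The purpose of this note is to replace the whole chain by a direct argument. We use one operator, which acts in space only:
\[
P_hv:=\omega_h*\big(\chi_{\Omega_h}\,(\omega_h*v)\big),\qquad
\Omega_h:=\{x\in\Omega\mid\dist(x,\partial\Omega)>2h\},
\]
where $\omega_h$ is a mollifier. It has the form $R_hR_h^*$, so the chain rule in $Y$ gives an exact energy identity for each $h$. We apply this identity twice. The first application solves the approximate problem $u=P_h\big(u_0-\int_0^\cdot(\cA u-u^*)\,ds\big)$. The second gives the energy equality for the limit $u$. For this we only need that $(P_hu)_h$ is \emph{bounded} in $\cX$, and we already know that $u\in\cY^\infty$. The bound follows by integrating along line segments and applying Jensen's inequality. Korn's inequality, the maximal operator and smoothing in time do not occur. The continuity of $q,p$ in time and the embedding hypothesis of Theorem~\ref{thm:K} turn out to be unnecessary.

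Several ingredients are known. Double mollification in space alone, for exponents discontinuous in time, is due to Bul\'i\v{c}ek, Gwiazda and Skrzeczkowski \cite{BGS21}, who treat scalar equations. With Wo\'znicki \cite[Sections~3 and~4]{BGSW23}, they use $\omega_h*(\psi\,(\omega_h*u))$, for a fixed $\psi\in C_0^\infty(\Omega)$, to prove a local energy equality involving the symmetric gradient. The modular estimate in Proposition~\ref{prop:weak} follows their argument, whose use of $\log$-H\"older continuity goes back to \cite{Z95,D04}. Lemma~\ref{lem:point} plays the part of the pointwise Poincar\'e inequality of \cite{KR20}, and it relies on the slicing identity for fields of bounded deformation (cf.~\cite{ACD97}). Regularizing an equation by mollifiers is classical (cf.~\cite[Section~3.2]{MB02}), and the final appeal to the Bochner condition (M) is as in \cite{K20}. What we add is the elementary estimate up to the boundary, which is possible because we mollify before cutting off, and the use of the same operator for both halves of the proof.

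\medskip
\textbf{Plan of the paper:} Sections~\ref{sec:2} and~\ref{sec:3} fix the notation and the spaces. Section~\ref{sec:4} treats $P_h$ and the energy identity. Section~\ref{sec:5} states the hypotheses on $\cA$. The existence theorem is proved in Section~\ref{sec:6} and illustrated in Section~\ref{sec:7}.

\section{Preliminaries}\label{sec:2}

\subsection{Basic notation}

We write $\langle\cdot,\cdot\rangle_Z$ for the pairing of $Z^*$ with a real Banach space $Z$. An operator is called bounded if it maps bounded sets to bounded sets. Functions on $\Omega$ are extended by zero to $\R^d$, and $\chi_t$ is the indicator function of the time interval $[0,t]$.

The regularity of $\Omega$ enters only through the following consequence of the uniform exterior cone property. There are $\kappa\ge1$ and $h_0\in(0,1]$ such that for all $x_0\in\partial\Omega$ and $h\in(0,h_0]$, some $z\in\R^d$ satisfies
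\begin{equation}\label{eq:ball}
|z-x_0|\le\kappa h,\qquad B_{2h}(z)\cap\Omega=\emptyset.
\end{equation}

\subsection{Evolution equations}

Our space of test functions is the separable Hilbert space $V:=W_0^{d+1,2}(\Omega)^d$. Sobolev's theorem gives $V\hookrightarrow C^1(\overline\Omega)^d$, and as usual we identify $V\hookrightarrow Y\hookrightarrow V^*$. We use the elementary product rule for $W^{1,1}$-functions on $I$ with values in Hilbert spaces. Approximate solutions will come from Schaefer's fixed point theorem \cite[Theorem~11.3]{GT01}.

\begin{thm}[Schaefer]\label{thm:S}
Let $Z$ be a Banach space and let $\Phi:Z\to Z$ be a continuous map that takes bounded sets to relatively compact sets. If the solutions of $z=\lambda\Phi(z)$, $\lambda\in(0,1]$, form a bounded set, then $\Phi$ has a fixed point.
\end{thm}

\subsection{Variable exponent spaces}

Let $G\subseteq\R^n$ be bounded and open, and let $s$ be a measurable function on $G$ with $1<s^-:=\inf s\le s^+:=\sup s<\infty$. The space $L^{s(\cdot)}(G)$ of measurable functions with finite \textbf{modular} $\rho_s(g):=\int_G|g|^{s(x)}\,dx$ carries the norm $\inf\{\lambda>0\mid\rho_s(g/\lambda)\le1\}$. We need the following standard facts \cite[Chapter~3]{DHHR11}. This space is a reflexive Banach space with dual $L^{s'(\cdot)}(G)$, where $s':=s/(s-1)$, and $L^{s^+}(G)\hookrightarrow L^{s(\cdot)}(G)\hookrightarrow L^1(G)$. A sequence is bounded, or tends to zero, if and only if the same is true of its modulars.

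For two such exponents $q,p$ on $\Omega$, the space $X^{q,p}_{\eps}(\Omega)$ is the closure of $C_0^\infty(\Omega)^d$ in the Banach space $\{v\in L^{q(\cdot)}(\Omega)^d\mid\eps(v)\in L^{p(\cdot)}(\Omega)^{d\times d}\}$, normed by $\|v\|_{q(\cdot)}+\|\eps(v)\|_{p(\cdot)}$. By approximation, $\eps$ commutes with extension by zero on $X^{q,p}_{\eps}(\Omega)$.

\section{Variable exponent Bochner--Lebesgue spaces}\label{sec:3}

From now on, $q,p$ are measurable on $Q_T$, and both $s=q$ and $s=p$ satisfy
\begin{equation}\label{eq:log}
1<s^-\le s^+<\infty,\qquad |s(t,x)-s(t,y)|\le\frac{c_{\log}}{\log(e+1/|x-y|)}
\end{equation}
for a constant $c_{\log}$, almost every $t\in I$ and all $x\ne y$ in $\Omega$. This includes the exponents of Theorem~\ref{thm:K}. The spaces $\cX$ and $\cW$ below are denoted by $\cX^{q,p}_{\eps}(Q_T)$ and $\cW^{q,p}_{\eps}(Q_T)$ in \cite{K20}.

\begin{defn}
With the \textbf{time slice spaces} $X(t):=X^{q(t,\cdot),p(t,\cdot)}_{\eps}(\Omega)$, put
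\[
\cX:=\big\{u\in L^{q(\cdot,\cdot)}(Q_T)^d\;\big|\;\eps(u)\in L^{p(\cdot,\cdot)}(Q_T)^{d\times d},\ u(t)\in X(t)\text{ for a.e. }t\in I\big\}
\]
and $\|u\|_\cX:=\|u\|_{q(\cdot,\cdot)}+\|\eps(u)\|_{p(\cdot,\cdot)}$. We call $\xi\in\cX^*$ the \textbf{generalized time derivative} of $u\in\cX$, and write $\frac{du}{dt}=\xi$, if
\[
-\int_{Q_T}u\cdot\partial_t\phi\,dx\,dt=\langle\xi,\phi\rangle_\cX\quad\text{for all }\phi\in C_0^\infty(Q_T)^d.
\]
The space of all $u\in\cX$ having such a derivative is $\cW$.
\end{defn}

Since $V\hookrightarrow C^1(\overline\Omega)^d$, the space $V$ embeds densely into $X(t)$, and $L^r(I,V)\hookrightarrow\cX$ for $r:=\max\{q^+,p^+\}$. Hence every $\xi\in\cX^*$ restricts to a function $\xi(\cdot)\in L^{r'}(I,V^*)$, and H\"older's inequality gives
\begin{equation}\label{eq:hoelder}
\Big\|\int_{t'}^t\xi(s)\,ds\Big\|_{V^*}\le c\,|t-t'|^{1/r}\|\xi\|_{\cX^*}\quad\text{for all }t,t'\in\overline I.
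\end{equation}

The next facts are routine (cf.~\cite{KR20}). Part (iii) serves only to show that $\frac{du}{dt}$ is unique.

\begin{prop}\label{prop:X}
(i) $\cX$ is a reflexive Banach space.

(ii) If $(u_n)$ is bounded in $\cX$ and $u_n\weakto u$ in $L^2(Q_T)^d$, then $u\in\cX$ and $u_n\weakto u$ in $\cX$.

(iii) A functional $\xi\in\cX^*$ that vanishes on $C_0^\infty(Q_T)^d$ is zero.
\end{prop}

\begin{proof}
The map $u\mapsto(u,\eps(u))$ identifies $\cX$ with a subspace of $L^{q(\cdot,\cdot)}\times L^{p(\cdot,\cdot)}$. By Fubini's theorem for the modulars, a convergent sequence in this product has a subsequence that converges on almost every time slice. As $X(t)$ is complete, the subspace is closed, which proves (i). Part (ii) follows from (i) and $\cX\hookrightarrow L^1(Q_T)^d$.

For (iii), the Hahn--Banach theorem gives $f\in L^{q'(\cdot,\cdot)}$ and $F\in L^{p'(\cdot,\cdot)}$ such that $\langle\xi,u\rangle_\cX=\int_I\ell_t(u(t))\,dt$, where $\ell_t(v):=\int_\Omega f(t)\cdot v+F(t):\eps(v)\,dx$. Here $\ell_t\in X(t)^*$ for almost every $t$. Choose a countable set $D\subseteq C_0^\infty(\Omega)^d$ that is dense in $V$, hence in $X(t)$. Testing with $\varphi v$, where $\varphi\in C_0^\infty(I)$ and $v\in D$, shows that $\ell_t=0$ for almost every $t$.
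\end{proof}

\section{Smoothing operator and energy identity}\label{sec:4}

Fix an even function $0\le\omega\in C_0^\infty(B_1(0))$ of integral one, and let $\omega_h:=h^{-d}\omega(\cdot/h)$ for $h\in(0,h_0]$. In this section, $c$ denotes constants depending only on $d$, $\kappa$ and $\omega$.

\begin{defn}
We define $R_h:Y\to V$ by $R_hv:=\omega_h*(\chi_{\Omega_h}v)$. With its adjoint $R_h^*:V^*\to Y$, the \textbf{smoothing operator} is $P_h:=R_hR_h^*:V^*\to V$.
\end{defn}

For $v\in Y$ we have $R_h^*v=\chi_{\Omega_h}(\omega_h*v)$, so this is the operator from the introduction. The usual properties of mollifiers give the following.
\begin{description}
\item[(P.1)] $R_h$, $R_h^*$ and $P_h$ have norm at most one on $Y$, and converge strongly to the identity of $Y$ as $h\to0$.
\item[(P.2)] $P_h:V^*\to V$ is compact, since $R_h$ maps $Y$ boundedly into $W_0^{d+2,2}(\Omega)^d$.
\item[(P.3)] If $v\in C_0^\infty(\Omega)^d$, then $P_hv=\omega_h*\omega_h*v$ for small $h$, so $P_hv\to v$ in $V$.
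\item[(P.4)] If $v\in Y$, then $|P_hv|+|\nabla P_hv|\le c\,h^{-1-d/2}\|v\|_Y$ in $\Omega$.
\end{description}

The symmetric gradient and the boundary are both handled by the next lemma. Put $L:=\kappa+5$, and let $M_hg(x)$ be the mean value of $|g|$ over $B_{Lh}(x)$.

\begin{lem}\label{lem:point}
For all $v\in X(t)\cap Y$ and $x\in\Omega$,
\[
|P_hv(x)|\le c\,M_hv(x),\qquad|\eps(P_hv)(x)|\le c\,M_h(\eps(v))(x).
\]
\end{lem}

\begin{proof}
Let $v_h:=\omega_h*v\in C^\infty(\R^d)^d$ and $m:=M_h(\eps(v))(x)$, and let $B$ be the closed ball of radius $(L-1)h$ about $x$. Since $\omega_h\le ch^{-d}$ and $\eps(v_h)=\omega_h*\eps(v)$, we have
\[
|v_h|\le c\,M_hv(x)\quad\text{and}\quad|\eps(v_h)|\le c\,m\qquad\text{on }B.
\]
This proves the first inequality. It also proves the second if $\dist(x,\partial\Omega)>3h$, because then $P_hv=\omega_h*v_h$ near $x$.

Suppose that $\dist(x,\partial\Omega)\le3h$. By \eqref{eq:ball}, there is a point $z$ with $|z-x|\le(\kappa+3)h$ such that $v_h=0$ on $\overline{B_h(z)}\subseteq B$. Let $y\in B$, $y'\in\overline{B_h(z)}$ and $a:=y-y'$. Since $a\cdot(\nabla v_h)a=a\cdot\eps(v_h)a$, integration along the segment from $y'$ to $y$ gives
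\[
|v_h(y)\cdot(y-y')|=\Big|\int_0^1a\cdot\eps(v_h)(y'+\tau a)\,a\,d\tau\Big|\le c\,h^2m.
\]
Take $y'=z$ and $y'=z+h\nu$, where $\nu$ is any unit vector, and subtract. This yields $h\,|v_h(y)\cdot\nu|\le c\,h^2m$. Thus $|v_h|\le c\,hm$ on $B$, and
\[
|\nabla P_hv(x)|\le\|\nabla\omega_h\|_{L^1(\R^d)}\sup_B|v_h|\le c\,m.\qedhere
\]
\end{proof}

We let $P_h$ act on time-dependent functions slice by slice. In particular, it maps $\cY^\infty$ into $L^\infty(I,V)\subseteq\cX$.

\begin{prop}\label{prop:weak}
If $u\in\cX\cap\cY^\infty$, then $P_hu\weakto u$ in $\cX$ as $h\to0$.
\end{prop}

\begin{proof}
By (P.1) and dominated convergence, $P_hu\to u$ in $L^2(Q_T)^d$. In view of Proposition~\ref{prop:X}~(ii), it suffices to bound $P_hu$ in $\cX$. Let $(s,g,g_h)$ be either $(q,u,P_hu)$ or $(p,\eps(u),\eps(P_hu))$. Constants $C\ge1$ may depend on $\|u\|_{\cY^\infty}$, but not on $h$, $t$ or $x$.

For almost every $t\in I$ and every $x\in\Omega$, let $\sigma$ be the infimum of $s(t,\cdot)$ over $B_{Lh}(x)\cap\Omega$. By (P.4) and \eqref{eq:log},
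\[
|g_h(t,x)|^{s(t,x)-\sigma}\le\big(Ch^{-1-d/2}\big)^{c_{\log}/\log(e+1/(Lh))}\le C.
\]
Now use Lemma~\ref{lem:point}, Jensen's inequality, and $|g(t)|^\sigma\le1+|g(t)|^{s(t,\cdot)}$ on $B_{Lh}(x)\cap\Omega$:
\[
|g_h(t,x)|^{s(t,x)}\le C\,|g_h(t,x)|^\sigma\le C\,M_h\big(|g(t)|^\sigma\big)(x)\le C+C\,M_h\big(|g(t)|^{s(t,\cdot)}\big)(x).
\]
The averaging operator $M_h$ does not increase the norm in $L^1(\R^d)$. Integration over $Q_T$ therefore gives $\rho_s(g_h)\le C\,(|Q_T|+\rho_s(g))$.
\end{proof}

\begin{prop}[Energy identity]\label{prop:energy}
Fix $u_0\in Y$. For $\xi\in\cX^*$, define $w_\xi\in W^{1,r'}(I,V^*)$ by
\[
w_\xi(t):=u_0-\int_0^t\xi(s)\,ds,\qquad t\in\overline I.
\]
\begin{description}
\item[(i)] For all $h\in(0,h_0]$ and $t\in\overline I$,
\begin{equation}\label{eq:Eh}
\tfrac12\|R_h^*w_\xi(t)\|_Y^2+\langle\xi,\chi_tP_hw_\xi\rangle_\cX=\tfrac12\|R_h^*u_0\|_Y^2.
\end{equation}
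\item[(ii)] Suppose that $u:=w_\xi$ maps $\overline I$ into a bounded subset of $Y$ and belongs to $\cX$. Then $u\in\cW\cap\cY^0$, $\frac{du}{dt}=-\xi$, and for all $t\in\overline I$,
\begin{equation}\label{eq:E}
\tfrac12\|u(t)\|_Y^2+\langle\xi,\chi_tu\rangle_\cX=\tfrac12\|u_0\|_Y^2.
\end{equation}
\end{description}
\end{prop}

\begin{proof}
\textbf{ad (i)} The function $R_h^*w_\xi$ lies in $W^{1,r'}(I,Y)$. Hence, almost everywhere in $I$,
\[
\tfrac{d}{dt}\tfrac12\|R_h^*w_\xi\|_Y^2=-(R_h^*\xi,R_h^*w_\xi)_Y=-\langle\xi,P_hw_\xi\rangle_V.
\]
Integrating over $(0,t)$ gives \eqref{eq:Eh}.

\textbf{ad (ii)} Letting $h\to0$ in \eqref{eq:Eh}, we obtain \eqref{eq:E} from (P.1) and Proposition~\ref{prop:weak}. The map $t\mapsto\chi_tu\in\cX$ is continuous, by dominated convergence in the modulars. So \eqref{eq:E} shows that $t\mapsto\|u(t)\|_Y$ is continuous. Moreover, $u$ is weakly continuous in $Y$, being bounded in $Y$ and continuous in $V^*$. Together these facts give $u\in\cY^0$. Finally, the product rule for $\langle u,\phi\rangle_V$, with $\phi\in C_0^\infty(Q_T)^d$, gives $\frac{du}{dt}=-\xi$.
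\end{proof}

\section{Bochner condition (M) and Bochner coercivity}\label{sec:5}

The following notions are those of \cite[Section~6]{K20}. The space $\cX\cap\cY^\infty$ carries the sum of the two norms.

\begin{defn}
Consider an operator $\cA:\cX\cap\cY^\infty\to\cX^*$.
\begin{description}
\item[(i)] The \textbf{Bochner condition (M)} requires that $\cA u=\xi$ whenever $u_n,u\in\cX\cap\cY^\infty$ and $\xi\in\cX^*$ satisfy
\begin{gather}
u_n\weakto u\text{ in }\cX,\qquad u_n\overset{*}{\weakto}u\text{ in }\cY^\infty,\qquad u_n(t)\weakto u(t)\text{ in }Y\text{ for a.e. }t\in I,\label{eq:M1}\\
\cA u_n\weakto\xi\text{ in }\cX^*,\qquad\limsup_{n\to\infty}\,\langle\cA u_n,u_n\rangle_\cX\le\langle\xi,u\rangle_\cX.\label{eq:M2}
\end{gather}
\item[(ii)] $\cA$ is \textbf{Bochner coercive} with respect to $u^*\in\cX^*$ and $u_0\in Y$ if the functions $u\in\cX\cap\cY^\infty$ satisfying
\begin{equation}\label{eq:coer}
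\tfrac12\|u(t)\|_Y^2+\langle\cA u-u^*,\chi_tu\rangle_\cX\le\tfrac12\|u_0\|_Y^2\quad\text{for a.e. }t\in I
\end{equation}
form a bounded subset of $\cX\cap\cY^\infty$.
\end{description}
\end{defn}

As with the classical condition (M), boundedness implies demi-continuity.

\begin{lem}\label{lem:demi}
Let $\cA$ be bounded and satisfy the Bochner condition (M). If $u_n\to u$ in $\cX\cap\cY^\infty$, then $\cA u_n\weakto\cA u$ in $\cX^*$.
\end{lem}

\begin{proof}
The sequence $(\cA u_n)$ is bounded in the reflexive space $\cX^*$. If a subsequence converges weakly to $\xi$, then \eqref{eq:M1} and \eqref{eq:M2} hold along it, so $\xi=\cA u$.
\end{proof}

\section{Existence theorem}\label{sec:6}

The following result contains Theorem~\ref{thm:K}.

\begin{thm}[Main theorem]\label{thm:main}
Assume that $\Omega$ is a bounded Lipschitz domain and that the measurable exponents $q,p$ satisfy \eqref{eq:log}. Let $u^*\in\cX^*$ and $u_0\in Y$. If $\cA:\cX\cap\cY^\infty\to\cX^*$ is bounded, satisfies the Bochner condition (M), and is Bochner coercive with respect to $u^*$ and $u_0$, then some $u\in\cW\cap\cY^0$ solves
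\[
\frac{du}{dt}+\cA u=u^*\quad\text{in }\cX^*,\qquad u(0)=u_0\quad\text{in }Y.
\]
This solution satisfies \eqref{eq:coer} with equality for every $t\in\overline I$.
\end{thm}

\begin{proof}
\textbf{0. Reduction:} Replacing $\cA$ by $\cA-u^*$, we may assume that $u^*=0$.

\medskip
\textbf{1. Approximation:} Fix $h\in(0,h_0]$. On $Z:=C^0(\overline I,V)\hookrightarrow\cX\cap\cY^\infty$, define
\[
\Phi_h:Z\to Z,\qquad\Phi_h(u):=P_hw_{\cA u}.
\]
By \eqref{eq:hoelder}, (P.2) and the Arzel\`a--Ascoli theorem, the linear map $\xi\mapsto P_h\int_0^\cdot\xi(s)\,ds$ is compact from $\cX^*$ to $Z$. In particular, it turns weak convergence into norm convergence. Hence $\Phi_h$ is continuous by Lemma~\ref{lem:demi}. As $\cA$ is bounded, $\Phi_h$ takes bounded sets to relatively compact sets.

\medskip
\textbf{2. Existence of approximate solutions:} Let $u=\lambda\Phi_h(u)$ with $\lambda\in(0,1]$. By (P.1), we have $\|u(t)\|_Y^2\le\lambda^2\|R_h^*w_{\cA u}(t)\|_Y^2\le\lambda\|R_h^*w_{\cA u}(t)\|_Y^2$. Multiplying \eqref{eq:Eh}, with $\xi=\cA u$, by $\lambda$ therefore gives
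\begin{equation}\label{eq:apriori}
\tfrac12\|u(t)\|_Y^2+\langle\cA u,\chi_tu\rangle_\cX\le\tfrac12\|u_0\|_Y^2\quad\text{for all }t\in\overline I.
\end{equation}
Since $\cA$ is Bochner coercive and bounded, there is a constant $K$, independent of $u$, $\lambda$ and $h$, such that
\begin{equation}\label{eq:bound}
\|u\|_\cX+\max_{t\in\overline I}\|u(t)\|_Y+\|\cA u\|_{\cX^*}\le K.
\end{equation}
For fixed $h$, this and \eqref{eq:hoelder} bound $u=\lambda P_hw_{\cA u}$ in $Z$. Theorem~\ref{thm:S} provides a fixed point $u_h$ of $\Phi_h$, and $u_h$ satisfies \eqref{eq:apriori} and \eqref{eq:bound}.

\medskip
\textbf{3. Passage to the limit:}

\textbf{3.1 Convergence:} By \eqref{eq:bound}, we can choose $h_n\to0$ such that $u_n:=u_{h_n}$, $n\ge1$, satisfy $\cA u_n\weakto\xi$ in $\cX^*$. Define $u:=w_\xi$. For every $t\in\overline I$, we have $w_{\cA u_n}(t)\weakto u(t)$ in $V^*$. So for $v\in C_0^\infty(\Omega)^d$, the symmetry of $P_{h_n}=R_{h_n}R_{h_n}^*$ and (P.3) give
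\[
(u_n(t),v)_Y=\langle w_{\cA u_n}(t),P_{h_n}v\rangle_V\to\langle u(t),v\rangle_V.
\]
Together with \eqref{eq:bound}, this shows that $u(t)\in Y$, $\|u(t)\|_Y\le K$ and
\begin{equation}\label{eq:ptw}
u_n(t)\weakto u(t)\quad\text{in }Y\quad\text{for all }t\in\overline I.
\end{equation}
Dominated convergence gives $u_n\overset{*}{\weakto}u$ in $\cY^\infty$. Proposition~\ref{prop:X}~(ii) then gives $u\in\cX$ and $u_n\weakto u$ in $\cX$. Thus \eqref{eq:M1} holds.

\textbf{3.2 Regularity and initial value:} By Proposition~\ref{prop:energy}~(ii), $u$ belongs to $\cW\cap\cY^0$ and satisfies $\frac{du}{dt}=-\xi$ and \eqref{eq:E}. By its definition, $u(0)=u_0$.

\textbf{3.3 Identification of $\xi$:} We use \eqref{eq:apriori}, \eqref{eq:ptw} and \eqref{eq:E}, all at $t=T$. Since the norm of $Y$ is weakly lower semi-continuous,
\[
\limsup_{n\to\infty}\,\langle\cA u_n,u_n\rangle_\cX\le\tfrac12\|u_0\|_Y^2-\tfrac12\|u(T)\|_Y^2=\langle\xi,u\rangle_\cX.
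\]
Thus \eqref{eq:M2} holds, and the Bochner condition (M) yields $\xi=\cA u$.
\end{proof}

\section{Application}\label{sec:7}

Theorem~\ref{thm:main} can replace Theorem~\ref{thm:K} wherever the latter is used, in particular in the treatment of \eqref{eq:model} in \cite[Section~9]{K20}. We illustrate the weaker assumption on the exponent in the case $b=0$. Let $q=2$ and let $p$ satisfy \eqref{eq:log}, so that $p$ may jump in time.

\begin{prop}
Let $S:Q_T\times\R^{d\times d}_{\mathrm{sym}}\to\R^{d\times d}_{\mathrm{sym}}$ be a Carath\'eodory map that is monotone in its last argument. Suppose that
\[
|S(t,x,A)|\le\alpha|A|^{p(t,x)-1}+\beta(t,x),\qquad S(t,x,A):A\ge c_0|A|^{p(t,x)}-c_1(t,x),
\]
where $\alpha,c_0>0$, $\beta\in L^{p'(\cdot,\cdot)}(Q_T)$ and $c_1\in L^1(Q_T)$. Then, for all $u_0\in Y$, $f\in L^2(Q_T)^d$ and symmetric $F\in L^{p'(\cdot,\cdot)}(Q_T)^{d\times d}$, problem \eqref{eq:model} with $b=0$ has a weak solution $u\in\cW\cap\cY^0$ satisfying the energy equality.
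\end{prop}

\begin{proof}
For $u,v\in\cX$, put
\[
\langle\cS u,v\rangle_\cX:=\int_{Q_T}S(\cdot,\cdot,\eps(u)):\eps(v)\,dx\,dt,\qquad
\langle u^*,v\rangle_\cX:=\int_{Q_T}f\cdot v+F:\eps(v)\,dx\,dt.
\]
The operator $\cS:\cX\to\cX^*$ is bounded and monotone, and it is hemi-continuous by dominated convergence. If \eqref{eq:M1} and \eqref{eq:M2} hold for $\cS$, monotonicity gives $\langle\xi-\cS v,u-v\rangle_\cX\ge0$ for all $v\in\cX$. Minty's choice $v=u-\tau\phi$, with $\phi\in\cX$ and $\tau\downarrow0$, yields $\xi=\cS u$. So the Bochner condition (M) holds.

By Young's inequality, \eqref{eq:coer} implies, for almost every $t\in I$,
\[
\|u(t)\|_Y^2+c_0\int_0^t\!\!\int_\Omega|\eps(u)|^{p(s,x)}\,dx\,ds\le C+\int_0^t\|u(s)\|_Y^2\,ds,
\]
where $C$ depends only on the data. Gr\"onwall's lemma bounds $u$ in $\cY^\infty$, and the same inequality then bounds $u$ in $\cX$, since $q=2$. Hence $\cS$ is Bochner coercive with respect to $u^*$ and $u_0$, and Theorem~\ref{thm:main} applies.
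\end{proof}

\end{document}
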